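\documentclass{amsart}
\title{The structure of nonregular ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage{amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\ot}{ot}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\id}{id}

\newcommand{\p}{\mathcal{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\rest}{\restriction}

\subjclass[2020]{03E05, 03E35}
\keywords{ideals, regularity, disjoint refinement, singular cardinals, forcing}

\begin{document}

\begin{abstract}
We prove in ZFC that every $\kappa$-complete ideal on the successor $\kappa$ of a singular cardinal is regular, and we extend Eskew's dichotomy for degrees of regularity to all regular uncountable cardinals. We then generalize Taylor's characterization of the nonregular ideals on $\omega_1$ to every successor cardinal $\kappa=\mu^+$. When $2^{<\mu}\leq\kappa$, the characterization says that a $\kappa$-complete ideal on $\kappa$ is nonregular exactly when, below some condition, its forcing is a $\kappa$-dense forcing followed by a $\mu$-c.c.\ one. There are parallel theorems for normal ideals on $\p_\kappa(\lambda)$, with $\lambda$ regular or singular.
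\end{abstract}

\maketitle

All ideals considered here are proper and contain the singletons. If $I$ is an ideal on $Z$, then $I^+$ is the family of \emph{positive} sets $\p(Z)\setminus I$, and $I\rest A=\{X\subseteq Z: X\cap A\in I\}$ for $A\in I^+$. A \emph{refinement} of a sequence $\la A_i:i<\gamma\ra$ of positive sets is a sequence of positive sets $B_i\subseteq A_i$. Following Taylor \cite{t1}, we call $I$ \emph{$(\beta,\gamma)$-regular} if every such sequence has a refinement with $\bigcap_{i\in x}B_i=\emptyset$ whenever $x\subseteq\gamma$ has ordertype $\beta$. If we only ask that these intersections have size at most $\alpha$, we get \emph{$(\alpha,\beta,\gamma)$-regularity}.

Let $\kappa$ be regular and uncountable, and let $\lambda\geq\kappa$ be a cardinal. By a \emph{$(\kappa,\lambda)$-ideal} we mean a $\kappa$-complete normal ideal on $\p_\kappa(\lambda)$ or, in case $\lambda=\kappa$, an arbitrary $\kappa$-complete ideal on $\kappa$. Such an ideal is \emph{regular} if it is $(2,\lambda)$-regular, that is, if any $\lambda$ positive sets have a disjoint refinement. It is \emph{$\lambda$-dense} if its quotient algebra has a dense subset of size at most $\lambda$.

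Dense ideals are nonregular. Using work of Baumgartner, Hajnal and M\'at\'e \cite{bhm}, Taylor \cite{t1} proved a converse at $\omega_1$: each countably complete nonregular ideal on $\omega_1$ has an $\omega_1$-dense restriction. He also showed that $(\omega,\kappa)$-regularity implies regularity for $\kappa$-complete ideals on $\kappa$. Eskew \cite{nonreg} strengthened the latter result to a dichotomy at successor cardinals.

\begin{theorem}[Eskew]\label{eskew}
Every $\kappa$-complete ideal on $\kappa=\mu^+$ is $(\cf(\mu)+1,\kappa)$-regular. Such an ideal is regular if it is $(\cf(\mu),\kappa)$-regular, or if it is $(\alpha,\beta,\kappa)$-regular where $\alpha,\beta<\kappa$ and $\mu^{|\beta|}=\mu$.
\end{theorem}

He deduced that $\cf(\mu)$-c.c.\ forcing preserves nonregularity, and that if $\cf(\mu)>\omega$, one can destroy all dense ideals while keeping a nonregular one. Our first result is that when $\mu$ is singular, the nonregular side of the dichotomy is empty.

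\begin{theorem}\label{singular}
If $\kappa$ is the successor of a singular cardinal and $\lambda\geq\kappa$, then every $(\kappa,\lambda)$-ideal is regular.
\end{theorem}

The closest earlier result is that there is no $\kappa$-complete, $\kappa$-dense ideal on such a $\kappa$, which Eskew \cite{axioms} derived from a lemma of Sakai \cite{sakai}. For sufficiently distributive quotients, and in particular when $\cf(\mu)=\omega$, the method of \cite{bhm} leads from nonregularity to density (see \cite{thesis}, and \cite{bsv} for related results on Boolean algebras). Our proof does not pass through density, and it needs no assumption on $\cf(\mu)$ or on cardinal arithmetic. It also applies at limit cardinals, and so determines the possible degrees of regularity for every $\kappa$.

\begin{theorem}\label{degrees}
Let $I$ be a nonregular $(\kappa,\lambda)$-ideal.
\begin{enumerate}
\item\label{dsucc} If $\kappa=\mu^+$, then $I$ is $(\beta,\lambda)$-regular if and only if $\beta>\mu$.
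\item\label{dlim} If $\kappa$ is weakly inaccessible, then $I$ is $(\beta,\lambda)$-regular if and only if $\beta\geq\kappa$.
\item\label{dthree} If $I$ is an ideal on $\kappa$, $\alpha,\beta<\kappa$, and $|\gamma|^{|\beta|}<\kappa$ for all $\gamma<\kappa$, then $I$ is not $(\alpha,\beta,\kappa)$-regular.
\end{enumerate}
\end{theorem}

The counterexamples in \cite{nonreg} to the higher analogue of Taylor's Theorem come from $\mu$-c.c.\ forcing over a model with a dense ideal. We show that, under mild cardinal arithmetic, a $\mu$-c.c.\ factor is all that can separate nonregularity from density. We also give a characterization of nonregularity that holds in ZFC. Two elements of a Boolean algebra \emph{meet} if they are not disjoint, and a set is \emph{predense} if every nonzero element meets one of its members.

\begin{theorem}\label{structure}
Let $I$ be a $\kappa$-complete ideal on $\kappa=\mu^+$. The following are equivalent:
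\begin{enumerate}
\item\label{s1} $I$ is nonregular.
\item\label{s2} There are $A\in I^+$ and $D\subseteq\p(A)/I$ of size at most $\kappa$ such that for each antichain $W\subseteq\p(A)/I$, the elements of $D$ meeting fewer than $\mu$ members of $W$ form a predense set.
\end{enumerate}
If $2^{<\mu}\leq\kappa$, then they are also equivalent to:
\begin{enumerate}
\setcounter{enumi}{2}
\item\label{s3} For some $A\in I^+$, $\p(A)/I$ has a $\kappa$-dense regular subalgebra which forces the quotient to be $\mu$-c.c.
\end{enumerate}
\end{theorem}

For $\mu=\omega$, the arithmetic hypothesis is automatic and the quotient in (\ref{s3}) is finite, so we recover Taylor's Theorem. Theorem \ref{general} gives versions for $\p_\kappa(\lambda)$ and for inaccessible $\kappa$.

Finally, we show that the arithmetic hypotheses in Theorems \ref{eskew} and \ref{degrees}(\ref{dthree}) cannot be dropped. We do not know whether $2^{<\mu}\leq\kappa$ is needed in Theorem \ref{structure}, but we show that the underlying result about Boolean algebras can fail without it.

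\section{Degrees of regularity}

Here we prove Theorems \ref{singular} and \ref{degrees}. The main work concerns arbitrary complete Boolean algebras, and we return to ideals afterwards.

Throughout, $\lambda$ is an uncountable cardinal, $\BB$ is a complete Boolean algebra, $\BB^+=\BB\setminus\{0\}$, and $\dot G$ names the generic filter. We call $\BB$ \emph{$\lambda$-regular} if each $\la a_\alpha:\alpha<\lambda\ra\subseteq\BB^+$ has a disjoint refinement, meaning a sequence of pairwise disjoint nonzero $b_\alpha\leq a_\alpha$. A property holds \emph{nowhere} in $\BB$ if it fails for $\BB\rest b$ for every $b\in\BB^+$. For a limit ordinal $\delta$, a \emph{$\delta$-name} is a name forced to be an ordinal below $\delta$. An element $d$ \emph{bounds} a $\delta$-name $\dot\beta$ if there is $\gamma<\delta$ with $d\Vdash\dot\beta<\gamma$.

We start from a theorem of Balcar and Vojt\'a\v{s} \cite{bv}. For ideals the argument goes back to \cite{bhm}; see \cite[Lemma 4]{nonreg}.

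\begin{lemma}[Balcar--Vojt\'a\v{s}]\label{bv}
If $\delta$ is an infinite cardinal and $\BB$ is nowhere $\delta^+$-c.c., then every sequence of at most $\delta$ elements of $\BB^+$ has a disjoint refinement.
\end{lemma}

\begin{lemma}\label{local}
If $\BB$ is not $\lambda$-regular, then for some $b\in\BB^+$, $\BB\rest b$ is $\lambda^+$-c.c.\ and nowhere $\lambda$-regular.
\end{lemma}

\begin{proof}
Suppose $\BB\rest b$ is $\lambda$-regular for densely many $b$, and take a maximal antichain of such $b$. Given a $\lambda$-sequence in $\BB^+$, we can shrink each term to lie below a member of this antichain and then refine below each member separately. So $\BB$ is $\lambda$-regular, contrary to assumption. Hence some $\BB\rest b_0$ is nowhere $\lambda$-regular, and Lemma \ref{bv} gives a nonzero $b\leq b_0$ with $\BB\rest b$ $\lambda^+$-c.c.
\end{proof}

Part (1) of the next lemma is the Boolean form of the argument for \cite[Lemma 6]{nonreg}.

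\begin{lemma}\label{criterion}
Let $\BB$ be nowhere $\lambda$-c.c.
\begin{enumerate}
\item If $X\subseteq\lambda$, $\dot\beta$ is a $\lambda$-name, and $a_\alpha$ meets $\|\alpha<\dot\beta\|$ for each $\alpha\in X$, then $\la a_\alpha:\alpha\in X\ra$ has a disjoint refinement.
\item $\BB$ is $\lambda$-regular if and only if for each $D\subseteq\BB^+$ of size at most $\lambda$, there is a $\lambda$-name which no member of $D$ bounds.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), pick $g(\alpha)>\alpha$ such that $c_\alpha=a_\alpha\wedge\|\dot\beta=g(\alpha)\|$ is nonzero. For each $\gamma<\lambda$, the set $g^{-1}\{\gamma\}\subseteq\gamma$ has size less than $\lambda$, so $\la c_\alpha:g(\alpha)=\gamma\ra$ has a disjoint refinement by Lemma \ref{bv}. Terms belonging to different values of $\gamma$ are disjoint already.

The ``if'' direction of (2) follows from (1). For the other direction, list a nonempty $D$ in a $\lambda$-sequence with each element appearing cofinally often, and take a disjoint refinement $\la b_\alpha:\alpha<\lambda\ra$. Any $\lambda$-name $\dot\beta$ with $b_\alpha\Vdash\dot\beta=\alpha$ for all $\alpha$ is as required.
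\end{proof}

\begin{lemma}\label{layers}
Suppose $\BB$ is nowhere $\lambda$-c.c.\ and forces $\cf(\lambda)=\sigma$. For each $\la a_\alpha:\alpha<\lambda\ra\subseteq\BB^+$, there are nonzero $b_\alpha\leq a_\alpha$ and $k:\lambda\to\sigma$ such that $k(\alpha)<k(\alpha')$ whenever $\alpha<\alpha'$ and $b_\alpha$ meets $b_{\alpha'}$. In particular, $\{\alpha:b_\alpha\in\dot G\}$ is forced to have ordertype at most $\sigma$.
\end{lemma}

\begin{proof}
Let $\dot f$ name an increasing cofinal map from $\sigma$ to $\lambda$. Choose $k(\alpha)<\sigma$ and a nonzero $c_\alpha\leq a_\alpha$ forcing that $k(\alpha)$ is the least $i$ with $\alpha<\dot f(i)$. If $\alpha<\alpha'$ and $c_\alpha$ meets $c_{\alpha'}$, then $k(\alpha)\leq k(\alpha')$. Now for each $i<\sigma$, apply Lemma \ref{criterion}(1) to $\la c_\alpha:k(\alpha)=i\ra$ and the name $\dot f(i)$.
\end{proof}

Sakai's lemma says that if $\lambda$ is regular, a forcing of size $\lambda$ cannot make $\cf(\lambda)<|\lambda|$. The next theorem strengthens this, and it is the main step towards Theorems \ref{singular} and \ref{degrees}. Its proof is similar in spirit to the constructions of pseudo-Prikry sequences by Gitik and by D\v{z}amonja and Shelah (see \cite{lh}).

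\begin{theorem}\label{main}
If $\BB$ is nowhere $\lambda$-c.c.\ and forces $\cf(\lambda)<|\lambda|$, then $\BB$ is $\lambda$-regular.
\end{theorem}

\begin{proof}
By Lemma \ref{local}, it is enough to treat the case that $\BB$ is $\lambda^+$-c.c.\ and there are ordinals $\sigma,\rho$ such that $\BB$ forces $\cf(\lambda)=\sigma$ and $\sigma^+=\rho$. In the extension, $\rho\leq|\lambda|$, $\rho$ is regular, and $\lambda$ is not. Thus $\rho<\lambda$.

Working in $V$, let $\nu=\cf(\lambda)$, and let $\la\delta_i:i<\nu\ra$ be increasing and cofinal in $\lambda$. If $\lambda$ is regular, put $\lambda_i=\lambda$ for $i<\nu$. Otherwise, let $\la\lambda_i:i<\nu\ra$ be an increasing sequence of regular cardinals above $\rho$ with limit $\lambda$. In both cases, the usual diagonalization shows that any $\lambda$ members of $P=\prod_{i<\nu}\lambda_i$ have an upper bound under $\leq^*$, the order of eventual domination.

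Let $D\subseteq\BB^+$ be nonempty and of size at most $\lambda$. We will find a $\lambda$-name that no member of $D$ bounds. Let $T=\{(i,\xi):i<\nu,\ \xi<\lambda_i\}$. By Lemma \ref{layers}, there are nonzero $b_{d,t}\leq d$ for $(d,t)\in D\times T$ such that $\{(d,t):b_{d,t}\in\dot G\}$ is forced to have size at most $\sigma$. Put $x_t=\bigvee_{d\in D}b_{d,t}$. Then each $x_t$ meets every member of $D$, and
$$\Vdash|\dot X|\leq\sigma,\quad\text{where }\dot X=\{t\in T:x_t\in\dot G\}.$$

For $e,e'\in P$, let $[e,e']$ be the Boolean value of the statement that for unboundedly many $i<\nu$, there is $\xi$ with $e(i)\leq\xi<e'(i)$ and $(i,\xi)\in\dot X$. With respect to $\leq^*$, this value decreases with $e$ and increases with $e'$. Let
$$u(e)=\bigvee_{e'\in P}[e,e'].$$
By the chain condition, $u(e)$ is the join of at most $\lambda$ of these terms. Taking an upper bound, we see that $u(e)=[e,e']$ for a single $e'$, which we may take to be pointwise above $e$. Since $u$ is decreasing, the same reasoning gives $e^*\in P$ with $u(e^*)=\bigwedge_{e\in P}u(e)$.

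We claim that $u(e^*)=0$. Build a pointwise increasing sequence $\la e_\eta:\eta<\rho\ra$ in $P$ with
$$[e_\eta,e_{\eta+1}]=u(e_\eta)\geq u(e^*).$$
At limit stages we take pointwise suprema, which is possible as each $\lambda_i$ is regular and greater than $\rho$. The sets $\{(i,\xi):e_\eta(i)\leq\xi<e_{\eta+1}(i)\}$ for $\eta<\rho$ are pairwise disjoint, and $u(e^*)$ forces that $\dot X$ intersects all of them. Since it is forced that $|\dot X|\leq\sigma$ and $\rho=\sigma^+$, the claim follows.

In particular $[e^*,e^*+1]=0$, so $\{i:(i,e^*(i))\in\dot X\}$ is forced to be bounded in $\nu$. Therefore
$$\dot\beta=\sup\{\delta_i:(i,e^*(i))\in\dot X\}$$
is a $\lambda$-name. For each $i<\nu$, every $d\in D$ meets $x_{(i,e^*(i))}$, which forces $\dot\beta\geq\delta_i$. So no $d\in D$ bounds $\dot\beta$, and Lemma \ref{criterion}(2) finishes the proof.
\end{proof}

Now let $I$ be a $(\kappa,\lambda)$-ideal on $Z$, and let $\BB_I$ be the completion of $\p(Z)/I$. As in \cite{nonreg}, normality includes the requirement that each $\hat\alpha=\{z:\alpha\in z\}$ is in the dual filter. Given sets $\la B_\alpha:\alpha<\lambda\ra$, we can remove a member of $I$ from each so that any two with intersection in $I$ become disjoint. Indeed, let $N_\alpha=\{\beta\neq\alpha:B_\alpha\cap B_\beta\in I\}$, and replace $B_\alpha$ by
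\begin{equation}\label{clean}
B_\alpha\setminus\bigcup_{\beta\in N_\alpha\cap\alpha}B_\beta
\qquad\text{or}\qquad
(B_\alpha\cap\hat\alpha)\setminus\bigcup_{\beta\in N_\alpha}(B_\beta\cap\hat\beta),
\tag{$\dagger$}
\end{equation}
according to whether $Z=\kappa$ or $Z=\p_\kappa(\lambda)$. So $I$ is regular if and only if $\BB_I$ is $\lambda$-regular.

We call $I$ \emph{saturated} if $\BB_I$ is $\lambda^+$-c.c. We use the following standard facts about this case; see \cite{foreman}. The algebra $\p(Z)/I$ is complete. A generic filter $G$ yields an ultrapower embedding $j:V\to M$ with critical point $\kappa$ and $j(\kappa)>\lambda$, where $M$ is transitive and closed under $\lambda$-sequences in $V[G]$. It follows that the cardinals below $\kappa$ are preserved, and that if $\kappa=\mu^+$, then $|\lambda|=\mu$ in $V[G]$.

\begin{lemma}\label{cases}
If $I$ is a nonregular $(\kappa,\lambda)$-ideal, then there is $A\in I^+$ such that $I\rest A$ is saturated, $\p(A)/I$ is nowhere $\lambda$-regular, and one of the following holds:
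\begin{enumerate}[(a)]
\item $\p(A)/I$ is $\delta$-c.c.\ for some regular $\delta$ with $\kappa\leq\delta\leq\lambda$.
\item $\p(A)/I$ is nowhere $\lambda$-c.c.\ and forces $\cf(\lambda)=|\lambda|$.
\end{enumerate}
If $\kappa=\mu^+$, then (b) holds and $\p(A)/I$ forces $\cf(\lambda)=\mu$.
\end{lemma}

\begin{proof}
Lemma \ref{local} gives $A$ with the first two properties. By the Erd\H{o}s--Tarski Theorem \cite{jech}, the least $\delta$ for which a complete Boolean algebra is $\delta$-c.c.\ is finite or regular. So if $\p(A)/I$ is somewhere $\lambda$-c.c., we get (a) by shrinking $A$. Otherwise, Theorem \ref{main} shows that no condition forces $\cf(\lambda)<|\lambda|$, and we get (b). If $\kappa=\mu^+$, then $|\lambda|=\mu$ is forced. This rules out (a), under which $\delta$ would remain a cardinal.
\end{proof}

Theorem \ref{singular} follows at once. If $\kappa=\mu^+$ and there is a nonregular $(\kappa,\lambda)$-ideal, then $\mu=\cf(\lambda)$ in some generic extension. So $\mu$ is regular there, and hence in $V$.

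\begin{lemma}\label{lower}
If $\theta<\kappa$ is an infinite cardinal, then every $(\theta,\lambda)$-regular $(\kappa,\lambda)$-ideal is regular.
\end{lemma}

\begin{proof}
Suppose $I$ is a counterexample, and take $A$ from Lemma \ref{cases}. Let $\la A_\alpha:\alpha<\lambda\ra$ be positive subsets of $A$ with no disjoint refinement in $\p(A)/I$. Let $\vec B=\la B_\alpha:\alpha<\lambda\ra$ be a refinement with $\ot\{\alpha:z\in B_\alpha\}<\theta$ for all $z$. If $G\subseteq\p(A)/I$ is generic, then $j$ maps $s=\{\alpha:[B_\alpha]\in G\}$ into $\{\xi:[\id]_G\in j(\vec B)(\xi)\}$. Therefore $\ot(s)<j(\theta)=\theta$.

In case (a), $\delta$ remains regular, so $\dot s\cap\delta$ is forced to be bounded in $\delta$. By the $\delta$-c.c., there is $\gamma<\delta$ such that $\dot s\cap\delta\subseteq\gamma$ is forced. But $[B_\gamma]$ forces $\gamma\in\dot s$.

In case (b), $\theta$ remains a cardinal, so it is forced that $\theta\leq|\lambda|=\cf(\lambda)$. Thus $\dot\beta=\sup(\dot s)+1$ is a $\lambda$-name, and $[B_\alpha]\Vdash\alpha<\dot\beta$ for each $\alpha$. Lemma \ref{criterion}(1) now gives a disjoint refinement, a contradiction.
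\end{proof}

We can now prove Theorem \ref{degrees}. Lemma \ref{lower} gives the ``only if'' directions of (\ref{dsucc}) and (\ref{dlim}). Every $(\kappa,\lambda)$-ideal is $(\kappa,\lambda)$-regular, as we see by shrinking $A_\alpha$ to $A_\alpha\setminus\alpha$ or to $A_\alpha\cap\hat\alpha$. This proves (\ref{dlim}).

To finish (\ref{dsucc}), we show that $I$ is $(\mu+1,\lambda)$-regular. For regular $\lambda$ this is known \cite{t1,nonreg}. By Lemma \ref{cases} applied to the restrictions of $I$, there is a maximal antichain of $b\in\BB_I$ such that $\BB_I\rest b$ either is $\lambda$-regular, or is nowhere $\lambda$-c.c.\ and forces $\cf(\lambda)=\mu$. Given positive sets $\la A_\alpha:\alpha<\lambda\ra$, shrink each to lie below a member of this antichain. Below members of the first kind, take a disjoint refinement and put $k(\alpha)=0$. Below the others, use Lemma \ref{layers}. We obtain a refinement $\la B_\alpha:\alpha<\lambda\ra$ and $k:\lambda\to\mu$ such that $B_\alpha\cap B_{\alpha'}\in I$ whenever $\alpha<\alpha'$ and $k(\alpha)\geq k(\alpha')$. By \eqref{clean}, we may assume these intersections are empty. Then for each $z$, $k$ is strictly increasing on $\{\alpha:z\in B_\alpha\}$, so this set has ordertype at most $\mu$.

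For (\ref{dthree}), we use the reduction from \cite[Lemma 12]{nonreg}. Suppose $I$ is $(\alpha,\beta,\kappa)$-regular, and let $\la B_i:i<\kappa\ra$ be a witnessing refinement of a given sequence. Remove from $B_i$ the sets $\bigcap_{l\in x}B_l$ for all $x\subseteq i$ of ordertype $\beta$. By hypothesis, this removes fewer than $\kappa$ points from each $B_i$, and the result witnesses $(\beta+1,\kappa)$-regularity. Since $\theta=\max(\omega,2^{|\beta|})$ is a cardinal with $\beta<\theta<\kappa$, Lemma \ref{lower} implies that $I$ is regular, a contradiction.

\section{Nonregularity and density}

We turn to Theorem \ref{structure}, again working first with Boolean algebras. Call $D\subseteq\BB$ \emph{$\delta$-bounding} if for every $\delta$-name $\dot\beta$, the members of $D$ that bound $\dot\beta$ form a predense set. Equivalently, it is forced that some member of $D\cap\dot G$ bounds $\dot\beta$.

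When $\lambda$-regularity fails, Lemma \ref{criterion} gives a set of $\lambda$ conditions such that each $\lambda$-name is bounded by one of them. The next theorem says that, locally, this condition can always be found in the generic filter.

\begin{theorem}\label{bounding}
Suppose $\BB$ is nowhere $\lambda$-c.c.\ and is not $\lambda$-regular. Then there are $b\in\BB^+$, a regular cardinal $\sigma$, and a subalgebra $\DD$ of $\BB\rest b$ of size at most $\lambda$ such that:
\begin{enumerate}
\item $\BB\rest b$ is $\lambda^+$-c.c.\ and forces $\cf(\lambda)=|\lambda|=\sigma$.
\item $\DD$ is both $\lambda$-bounding and $\sigma$-bounding in $\BB\rest b$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{local} and Theorem \ref{main}, we may assume that $\BB$ is $\lambda^+$-c.c., is nowhere $\lambda$-regular, and forces $\cf(\lambda)=|\lambda|=\sigma$. Let $\dot f$ and $\dot h$ name maps from $\sigma$ to $\lambda$, with $\dot f$ increasing and cofinal and $\dot h$ surjective. By Lemma \ref{criterion}(2), for each $d\in\BB^+$ there is $D_d\subseteq(\BB\rest d)^+$ of size at most $\lambda$ such that every $\lambda$-name is bounded by a member of $D_d$. Let $\DD$ be a subalgebra of size at most $\lambda$ that contains all the values $\|\dot f(i)=\alpha\|$ and $\|\dot h(i)=\alpha\|$, and includes $D_d$ for every $d\in\DD^+$. We first observe:
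\begin{itemize}
\item[$(*)$] If $G$ is generic, $\dot k$ is a $\sigma$-name, and some $d\in\DD\cap G$ bounds $\dot f(\dot k)$, then some member of $\DD\cap G$ bounds $\dot k$.
\end{itemize}
For if $d\Vdash\dot f(\dot k)<\gamma$, choose $i$ and $\alpha\geq\gamma$ with $\|\dot f(i)=\alpha\|\in G$. Then $d\wedge\|\dot f(i)=\alpha\|$ forces $\dot k<i$.

For a $\lambda$-name $\dot\beta$, let $v(\dot\beta)=\bigvee\{d\in\DD:d\text{ bounds }\dot\beta\}$. It suffices to find $b\in\DD^+$ with $b\leq v(\dot\beta)$ for all $\dot\beta$. Then $\DD\rest b$ is $\lambda$-bounding in $\BB\rest b$, and it is $\sigma$-bounding by $(*)$.

Suppose there is no such $b$. Write $\DD^+=\{d_\alpha:\alpha<\lambda\}$, and for each $\alpha$ choose a $\lambda$-name $\dot\beta_\alpha$ such that
$$w_\alpha=d_\alpha-v(\dot\beta_\alpha)\neq0.$$
Let $\dot k$ name the least $i<\sigma$ such that $w_{\dot h(i)}\in\dot G$, or $0$ if there is none. Some member of $\DD^+$ bounds $\dot f(\dot k)$, so by $(*)$ there are $d\in\DD^+$ and $k_0<\sigma$ with $d\Vdash\dot k<k_0$. Since $\cf(\lambda)=\sigma$ is forced,
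$$\dot\gamma=\sup_{i<k_0}\dot\beta_{\dot h(i)}$$
is a $\lambda$-name. Choose $\alpha$ such that $d_\alpha\in D_d$ and $d_\alpha$ bounds $\dot\gamma$.

Let $G$ be generic with $w_\alpha\in G$. Then $d_\alpha,d\in G$. Because $h=\dot h^G$ is surjective, there is $i$ with $w_{h(i)}\in G$, and because $d\in G$, the least such $i$ is below $k_0$. Let $\alpha'=h(i)$ for this $i$. The condition $e=d_\alpha\wedge\|\dot h(i)=\alpha'\|$ belongs to $\DD\cap G$ and forces $\dot\beta_{\alpha'}\leq\dot\gamma$, so it bounds $\dot\beta_{\alpha'}$. Hence $e\leq v(\dot\beta_{\alpha'})$, and $e$ is disjoint from $w_{\alpha'}$. This is impossible, as both are in $G$.
\end{proof}

\begin{lemma}\label{small}
Suppose $\lambda=\sigma^+$, $\BB$ is $\lambda^+$-c.c., and $\DD$ is a subalgebra that is $\lambda$-bounding and $\sigma$-bounding. For each antichain $W\subseteq\BB$, the elements of $\DD$ meeting fewer than $\sigma$ members of $W$ form a predense set.
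\end{lemma}

\begin{proof}
Let $G$ be generic. Enumerate $W$ in ordertype at most $\lambda$, and consider the name for the index of the member of $W\cap\dot G$, taken to be $0$ if there is none. Some $d\in\DD\cap G$ bounds this name, and so meets at most $\sigma$ members of $W$. Enumerating these in $V$ in ordertype at most $\sigma$, we likewise find $d'\in\DD\cap G$ that meets fewer than $\sigma$ of them. Then $d\wedge d'\in\DD\cap G$ meets fewer than $\sigma$ members of $W$.
\end{proof}

Recall that a subalgebra $\CC$ of $\BB$ is a \emph{regular subalgebra} if its maximal antichains are maximal in $\BB$. Forcing with $\BB$ then amounts to adding a generic $H\subseteq\CC$ and then forcing with the quotient $\BB/H$. We say $\CC$ has \emph{$\delta$-c.c.\ quotient} if it forces that $\BB/\dot H$ has no antichain of size $|\delta|$.

\begin{lemma}\label{factor}
Suppose $\sigma\leq\lambda$ is regular, $\BB$ is $\lambda^+$-c.c., and $\DD$ is a subalgebra of size at most $\lambda$ that is $\lambda$-bounding and $\sigma$-bounding. Assume one of the following:
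\begin{enumerate}[(i)]
\item $\lambda=\sigma^+$ and $2^{<\sigma}\leq\lambda$.
\item $2^{<\lambda}=\lambda$.
\end{enumerate}
Then $\BB$ has a regular subalgebra of size at most $\lambda$ with $\sigma$-c.c.\ quotient.
\end{lemma}

\begin{proof}
All joins are computed in $\BB$. We first find a subalgebra $\CC\supseteq\DD$ of size at most $\lambda$ such that for each antichain $W\subseteq\CC$, the following set is predense in $\BB$:
$$E_W=\Big\{d\in\DD:\text{for some }W'\subseteq W,\ \bigvee W'\in\CC\text{ and $d$ meets nothing in }W\setminus W'\Big\}.$$
Under (i), $\lambda^{<\sigma}=\lambda$, so we can take $\CC$ closed under joins of size less than $\sigma$ and apply Lemma \ref{small}.

Under (ii), let $\la\delta_i:i<\cf(\lambda)\ra$ be increasing and cofinal in $\lambda$. We choose $\CC$ to be an increasing union $\bigcup_{i<\cf(\lambda)}C_i$ such that the join of each subset of each $C_i$ is in $\CC$. If $\lambda$ is regular, then $\lambda^{<\lambda}=\lambda$, and we just close under joins of size less than $\lambda$. If $\lambda$ is singular, then it is a strong limit by K\"onig's Theorem. In this case write $\DD=\{d_\alpha:\alpha<\lambda\}$, and let $C_i$ be the subalgebra generated by $\{d_\alpha:\alpha<\delta_i\}$ and the joins of all subsets of $\bigcup_{l<i}C_l$. Inductively, $|C_i|<\lambda$. Now given $W$, let $\dot\beta$ name $\delta_i$ for the least $i$ with $\dot G\cap W\cap C_i\neq\emptyset$, or $0$ if there is none. If $d\in\DD$ forces $\dot\beta<\delta_i$, then $W'=W\cap C_i$ witnesses $d\in E_W$. Thus $E_W$ is predense.

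Let $W$ be a maximal antichain of $\CC$. If $W'$ witnesses $d\in E_W$, then $d-\bigvee W'$ is an element of $\CC$ that meets nothing in $W$, so it is $0$. Hence every member of $E_W$ is below $\bigvee W$, and $\bigvee W=1$. So $\CC$ is a regular subalgebra.

Suppose some $c\in\CC^+$ forces that $\la\dot q_i:i<\sigma\ra\subseteq\BB$ represents an antichain of nonzero elements of $\BB/\dot H$. Let $\dot k$ be the $\BB$-name for the unique $i$ with $\dot q_i\in\dot G$, if $c\in\dot G$ and there is such an $i$, and for $0$ otherwise. There are $i<\sigma$ and $d\in\DD$ meeting $c$ such that $d\Vdash\dot k<i$. Take a generic $H\subseteq\CC$ containing $c\wedge d$. Since $\dot q_i^H$ is nonzero in $\BB/H$, there is a generic $G\supseteq H$ containing it. Then $d\in G$ and $\dot k^G=i$, a contradiction.
\end{proof}

\begin{theorem}\label{general}
Let $I$ be a $(\kappa,\lambda)$-ideal.
\begin{enumerate}
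\item If $\kappa=\mu^+$, then $I$ is nonregular if and only if $\mu$ is regular and for some $A\in I^+$, $\BB_I\rest[A]$ has a $\mu$-bounding subset of size at most $\lambda$.
\item If $2^{<\lambda}=\lambda$, then $I$ is nonregular if and only if for some $A\in I^+$, $\p(A)/I$ has a $\lambda$-dense regular subalgebra with $\lambda$-c.c.\ quotient. When $\kappa=\mu^+$, we may replace ``$\lambda$-c.c.'' by ``$\mu$-c.c.''
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorems \ref{structure} and \ref{general}]
Suppose $I$ is nonregular, and take $A$ from Lemma \ref{cases}. In case (a), $\kappa$ is a limit cardinal, and the trivial subalgebra witnesses Theorem \ref{general}(2). In case (b), apply Theorem \ref{bounding} to $\p(A)/I$, and shrink $A$ so that $[A]=b$. If $\kappa=\mu^+$, then $\sigma=\mu$, which gives the forward direction of Theorem \ref{general}(1). Lemma \ref{small} gives clause (\ref{s2}) of Theorem \ref{structure}, and Lemma \ref{factor} gives the regular subalgebras required in both theorems.

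Conversely, suppose $I$ is regular, $A\in I^+$, and $D$ is a nonempty set of at most $\lambda$ nonzero elements of $\p(A)/I$. Choose pairwise disjoint positive sets $B_{d,\xi}\subseteq A$ with $[B_{d,\xi}]\leq d$, for $d\in D$ and $\xi<\lambda$. The elements $x_\xi=[\bigcup_{d\in D}B_{d,\xi}]$ form an antichain, and every $d\in D$ meets all of them. So $D$ does not witness clause (\ref{s2}) of Theorem \ref{structure}. Nor is it $\mu$-bounding when $\kappa=\mu^+$, since none of its members bounds a $\mu$-name $\dot k$ with $x_\xi\Vdash\dot k=\xi$ for all $\xi<\mu$. Finally, if $D$ is dense in a regular subalgebra, then every $x_\xi$ is forced to be nonzero in the quotient, which therefore has an antichain of size $|\lambda|$.
\end{proof}

To see Taylor's Theorem in this, let $\CC$ be a $\kappa$-dense regular subalgebra of $\p(A)/I$, and suppose $c\in\CC^+$ forces that $b$ represents an atom of the quotient. Then the elements $b\wedge c'$, for $c'\leq c$ in a dense subset of $\CC^+$, are dense below $b\wedge c$. So $I$ has a $\kappa$-dense restriction. When $\mu=\omega$, a $\mu$-c.c.\ quotient is finite, and such $b$ and $c$ always exist.

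\section{Consistency results}

In this section we examine the arithmetic hypotheses. Eskew \cite{nonreg} found a model with a nonregular ideal on $\omega_2$ for which any $\omega_2$ positive sets can be refined so that all infinite intersections lie in the ideal. We arrange that these intersections have at most one point, using a version of Baumgartner's forcing \cite{baum} for thinning an almost-disjoint family.

\begin{proposition}\label{thin}
Suppose $\nu^{<\nu}=\nu$ is infinite, $\mu=\nu^+$, $\kappa=\mu^+$, and there is a nonregular normal ideal on $\kappa$. In some $\nu$-closed, $\mu$-c.c.\ forcing extension, there is a nonregular normal ideal on $\kappa$ that is $(1,\nu,\kappa)$-regular.
\end{proposition}

\begin{proof}
By Lemma \ref{cases}, there is a saturated, nonregular, normal ideal $I$ on $\kappa$ that forces $\cf(\kappa)=\mu$. Since the identity represents $\kappa$ in the generic ultrapower, $I$ concentrates on $S=\{z<\kappa:\cf(z)=\mu\}$. For $z\in S$, fix a cofinal $c_z\subseteq z$ of ordertype $\mu$. Then $|c_z\cap c_{z'}|\leq\nu$ for $z\neq z'$.

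A condition in $\mathbb P$ is a function $p$ with $\dom p\in\p_\nu(S)$ and $p(z)\in\p_\nu(c_z)$ for $z\in\dom p$. Put $q\leq p$ if $\dom q\supseteq\dom p$, $q(z)\supseteq p(z)$ for $z\in\dom p$, and $q(z)\cap q(z')=p(z)\cap p(z')$ for distinct $z,z'\in\dom p$. Clearly $\mathbb P$ is $\nu$-closed.

Suppose we are given $\mu$ conditions. Since $\nu^{<\nu}=\nu$, we may assume that their domains form a $\Delta$-system with root $R$, and that the sets $\bigcup\ran p$ form a $\Delta$-system with root $K_0$. The set
$$K=K_0\cup\bigcup\{c_z\cap c_{z'}:z,z'\in R,\ z\neq z'\}$$
has size at most $\nu$, so two of the conditions, $p$ and $q$, satisfy $p(z)\cap K=q(z)\cap K$ for all $z\in R$. Let $r$ be their coordinatewise union. Suppose $z,z'\in\dom p$ are distinct, $\xi\in r(z)\cap r(z')$, and $\xi\notin p(z)$. Then $z\in R$ and $\xi\in q(z)\setminus K$. But if $\xi\in p(z')$, then $\xi\in K_0$, and otherwise $z'\in R$ and $\xi\in c_z\cap c_{z'}$. Either way $\xi\in K$, a contradiction. So $r\leq p$, and symmetrically $r\leq q$. Thus $\mathbb P$ is $\mu$-c.c.

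Let $H\subseteq\mathbb P$ be generic. By the chain condition, the ideal $\bar I$ generated by $I$ in $V[H]$ is normal and $\kappa$-complete. It is nonregular by \cite[Lemma 13]{nonreg}, which states that $\cf(\mu)$-c.c.\ forcing preserves the nonregularity of such ideals. Let $s_z=\bigcup\{p(z):p\in H,\ z\in\dom p\}$. Any element of $c_z\setminus\bigcup\ran p$ may be added to $p(z)$, so $s_z$ is cofinal in $z$. By the definition of the order, $|s_z\cap s_{z'}|<\nu$ for $z\neq z'$.

We finish as in \cite[Lemma 7]{nonreg}. Given $\la A_i:i<\kappa\ra\subseteq\bar I^+$, use normality to choose recursively an increasing sequence $\la\alpha_i:i<\kappa\ra$ such that each $B_i=\{z\in A_i\cap S:\alpha_i\in s_z\}$ is positive. If two distinct points $z,z'$ belong to $\bigcap_{i\in x}B_i$, then $\{\alpha_i:i\in x\}\subseteq s_z\cap s_{z'}$, so $|x|<\nu$.
\end{proof}

In this extension $\mu^{<\nu}=\mu$. So by Theorem \ref{eskew}, for $0<\alpha<\kappa$ and $\beta<\kappa$, the ideal $\bar I$ is $(\alpha,\beta,\kappa)$-regular exactly when $\beta\geq\nu$, which is exactly when $\mu^{|\beta|}>\mu$. The hypothesis of the proposition holds for every regular $\nu$ in the model of Eskew and Hayut \cite{eh}, where GCH holds and each successor of a regular cardinal carries a normal dense ideal. For $\nu=\omega$, an almost-huge cardinal suffices \cite{dense}. Thus it is consistent that a nonregular normal ideal on $\omega_2$ is $(1,\omega,\omega_2)$-regular.

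Our last result shows that the bounding set of Theorem \ref{bounding} cannot always be replaced by a small regular subalgebra. So a proof of Theorem \ref{structure}(\ref{s3}) without cardinal arithmetic would have to use more about ideals than we have used here.

\begin{proposition}
It is consistent with ZFC that there is a complete Boolean algebra $\BB$ which preserves $\omega_1$, collapses $\omega_2$, and is not $\omega_2$-regular, while no $\BB\rest b$ has an $\omega_2$-dense regular subalgebra with c.c.c.\ quotient.
\end{proposition}

\begin{proof}
Let $V_0$ satisfy GCH, let $\kappa=\omega_2^{V_0}$, and let $\la S_n:n<\omega\ra\in V_0$ be disjoint stationary sets of ordinals below $\kappa$ of countable cofinality. Let $\mathbb R_0$ be random forcing in $V_0$, adding $r\subseteq\omega$. In $V_0[r]$, let $\mathbb T$ consist of the countable subsets of $\bigcup_{n\in r}S_n$ that are closed in $\kappa$, ordered by end-extension. If $N$ is a suitable countable elementary submodel and $\sup(N\cap\kappa)\in S_n$ with $n\in r$, then each $N$-generic sequence in $\mathbb T$ has a lower bound. Hence $\mathbb T$ adds no $\omega$-sequences and preserves the stationarity of $S_n$ for $n\in r$. Its generic $t$ is a club in $\kappa$ of ordertype $\omega_1$ that misses the other $S_n$. So in $V_0[r][t]$,
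\begin{equation}\label{code}
r=\{n:S_n\text{ is stationary in }\kappa\}.\tag{$\ddagger$}
\end{equation}
By GCH, $\mathbb R_0*\dot{\mathbb T}$ has a dense subset $D\in V_0$ of size $\kappa$.

Let $V=V_0[H]$, where $H$ is generic for the measure algebra of $2^{\kappa^+}$. In $V$, let $\mathbb R$ be random forcing, and let $\BB$ be the completion of $\mathbb R*\dot{\mathbb T}$, where $\mathbb T$ is still computed in $V_0[r]$. By Fubini's Theorem and the product lemma, the iteration adding $H,r,t$ to $V_0$ can be rearranged as $\mathbb R_0*\dot{\mathbb T}$ followed by a measure algebra of $V_0[r]$. The last factor carries a strictly positive finitely additive measure, so it is c.c.c.\ in $V_0[r][t]$. Therefore $\BB$ preserves $\omega_1$, collapses $\kappa$, and forces \eqref{code}. Moreover, each $\kappa$-name for $\BB$ is forced to be below the value of some $\kappa$-name for $\mathbb R_0*\dot{\mathbb T}$ from $V_0$, and the latter is decided by a member of $D$. Every member of $D$ determines a nonzero element of $\BB$, so $\BB$ is not $\kappa$-regular by Lemma \ref{criterion}(2).

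Suppose $\CC$ is a $\kappa$-dense regular subalgebra of some $\BB\rest b$ with c.c.c.\ quotient. Since c.c.c.\ forcing preserves stationary subsets of ordinals of uncountable cofinality, \eqref{code} defines $r$ in $V^{\CC}$. For $c\in\CC^+$, let $x_c$ be the least element of the measure algebra $\mathbb R$ such that $c\Vdash\dot r\in x_c$. As $c$ ranges over a dense set of size $\kappa$, the $x_c$ are dense below $x_1$. But below any condition, the density of $\mathbb R$ is the cofinality of the null ideal \cite{ckp}, which is at least $\kappa^+$ in $V$. This is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bsv} B.~Balcar, P.~Simon, and P.~Vojt\'a\v{s}, \emph{Refinement properties and extensions of filters in Boolean algebras}, Trans. Amer. Math. Soc. \textbf{267} (1981), 265--283.

\bibitem{bv} B.~Balcar and P.~Vojt\'a\v{s}, \emph{Refining systems on Boolean algebras}, Set Theory and Hierarchy Theory V, Lecture Notes in Math., vol.~619, Springer, 1977, pp.~45--58.

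\bibitem{baum} J.~E. Baumgartner, \emph{Almost-disjoint sets, the dense set problem and the partition calculus}, Ann. Math. Logic \textbf{9} (1976), 401--439.

\bibitem{bhm} J.~E. Baumgartner, A.~Hajnal, and A.~M\'at\'e, \emph{Weak saturation properties of ideals}, Infinite and Finite Sets, Vol.~I, Colloq. Math. Soc. J\'anos Bolyai, vol.~10, North-Holland, 1975, pp.~137--158.

\bibitem{ckp} J.~Cicho\'n, A.~Kamburelis, and J.~Pawlikowski, \emph{On dense subsets of the measure algebra}, Proc. Amer. Math. Soc. \textbf{94} (1985), 142--146.

\bibitem{thesis} M.~Eskew, \emph{Measurability properties on small cardinals}, Ph.D. thesis, University of California, Irvine, 2014.

\bibitem{dense} M.~Eskew, \emph{Dense ideals and cardinal arithmetic}, J. Symb. Log. \textbf{81} (2016), 789--813.

\bibitem{nonreg} M.~Eskew, \emph{Nonregular ideals}, arXiv:1901.02822.

\bibitem{axioms} M.~Eskew, \emph{Generic large cardinals as axioms}, arXiv:1901.02074.

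\bibitem{eh} M.~Eskew and Y.~Hayut, \emph{Dense ideals}, arXiv:2410.14359.

\bibitem{foreman} M.~Foreman, \emph{Ideals and generic elementary embeddings}, Handbook of Set Theory, Springer, 2010, pp.~885--1147.

\bibitem{jech} T.~Jech, \emph{Set theory}, third millennium ed., Springer, 2003.

\bibitem{lh} C.~Lambie-Hanson, \emph{Pseudo-Prikry sequences}, arXiv:1707.09654.

\bibitem{sakai} H.~Sakai, \emph{Semiproper ideals}, Fund. Math. \textbf{186} (2005), 251--267.

\bibitem{t1} A.~D. Taylor, \emph{Regularity properties of ideals and ultrafilters}, Ann. Math. Logic \textbf{16} (1979), 33--55.

\end{thebibliography}
\end{document}
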